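\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\col}{col}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\sY}{\mathsf Y}
\newcommand{\TWO}{\mathsf 2}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
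\newcommand{\beps}{\bar\varepsilon}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf\boldmath #1}}

\title{$d$-collapsibility is NP-complete for $d \geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplicial complex is \emph{$d$-collapsible} if it can be emptied in steps,
each of which picks a face with at most $d$ vertices lying in only one maximal
face and deletes all faces containing it. Tancer showed that this property is
decidable in polynomial time for $d \leq 2$ and NP-complete for $d \geq 4$. We
settle the remaining case: $3$-collapsibility is NP-complete.

In fact, for every $d \geq 3$ the problem is NP-complete already for complexes
of dimension $d+1$, which is the least possible dimension unless
$\mathrm{P}=\mathrm{NP}$. The hard instances are flag complexes of bounded
degree, and all of them are $d$-Leray and $(d+1)$-collapsible.

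The same construction gives complexes that are not $d$-collapsible although
their suspensions are $(d+1)$-collapsible. Hence the collapsibility number is
not additive under joins.
\end{abstract}

\section{Introduction}

The aim of this paper is to finish the classification of the complexity of
recognizing \emph{$d$-collapsible} simplicial complexes. The notion is due to
Wegner~\cite{Weg75}, and it is a basic tool in the study of intersection
patterns of convex sets. All complexes below are finite and abstract.

\subsection{Main results}

\heading{$d$-collapsible complexes.}
A \emph{$k$-face} is a face with $k+1$ vertices. We write $\TWO^S$ for the
complex of all subsets of $S$, and we abbreviate $\sigma \cup \set{v}$ and
$\sigma \setminus \set{v}$ to $\sigma+v$ and $\sigma-v$.

A face $\sigma$ of a complex $\sK$ is \emph{free} if exactly one
inclusion-maximal face of $\sK$ contains it; this maximal face may be $\sigma$
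itself. Let $\sK_\sigma$ consist of the faces of $\sK$ that do not contain
$\sigma$. If $\sigma$ is free and has at most $d$ vertices, then the step
$$
\sK \rightarrow \sK_\sigma
$$
is an \emph{elementary $d$-collapse}, and we say that $\sigma$ is
\emph{collapsed} in this step. A sequence of such steps that ends with the
complex $\emptyset$ is a \emph{$d$-collapsing}, and $\sK$ is
\emph{$d$-collapsible} if it has one. The least such $d$ is the
\emph{collapsibility number} $\col(\sK)$.

We need three more standard notions. The \emph{degree} of a vertex is its
degree in the $1$-skeleton. A complex is \emph{flag} if every clique of its
$1$-skeleton is a face. A complex $\sK$ is \emph{$d$-Leray} if every induced
subcomplex $\sK[X] = \set{\sigma \in \sK : \sigma \subseteq X}$ has trivial
rational homology in all dimensions $i \geq d$.

\heading{The computational complexity of $d$-collapsibility.}
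For a fixed $d$, the problem $d$-COLLAPSIBILITY asks whether a complex, given
by the list of its faces, is $d$-collapsible. Tancer~\cite[Theorem~1.1]{Tan10}
proved that it is solvable in polynomial time for $d \leq 2$ and NP-complete
for $d \geq 4$, using complexes of dimension $2d-1$ for the hardness. The case
$d=3$ is listed as open in~\cite[Section~4.2]{Tan13}, and $d \geq 4$ is still
the range quoted in the recent survey~\cite{PP26}.

Our main result resolves this case and, for every $d$, determines the dimension
in which the hardness begins.

\begin{theorem}\label{ThmMain}
Fix positive integers $d$ and $k$, and consider $d$-COLLAPSIBILITY for
complexes of dimension at most $k$.
\begin{itemize}
\item[\emph{(i)}] If $d \leq 2$ or $k \leq d$, the problem is solvable in
polynomial time.
\item[\emph{(ii)}] If $d \geq 3$ and $k \geq d+1$, the problem is NP-complete.
It remains so for flag complexes of dimension $d+1$ that are $d$-Leray and
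$(d+1)$-collapsible, and whose degrees are bounded by a constant depending only
on $d$.
\end{itemize}
\end{theorem}

The new part is (ii). In part (i), the case $d \leq 2$ is Tancer's theorem, and
the case $k \leq d$ is a folklore greedy argument, recalled in
Section~\ref{SecLow}.

In particular, it is NP-hard to tell $\col(\sK) \leq 3$ from $\col(\sK)=4$ for
$4$-dimensional flag complexes. Our reduction has linear size, so it also shows
that exhaustive search is essentially optimal.

\begin{corollary}\label{CorETH}
Let $d \geq 3$. For complexes with $N$ faces, $d$-COLLAPSIBILITY can be solved
in time $2^{O(N)}$. Under the Exponential Time Hypothesis it cannot be solved
in time $2^{o(N)}$, even for the complexes described in
Theorem~\ref{ThmMain}\emph{(ii)}.
\end{corollary}

\heading{Suspensions and joins.}
The \emph{join} of complexes on disjoint vertex sets is
$\sK * \sL = \set{\sigma \cup \tau : \sigma \in \sK,\ \tau \in \sL}$. The
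\emph{suspension} $\susp \sK$ is the join of $\sK$ with two isolated vertices.
One might expect to pass from $d=3$ to larger $d$ by suspending. For our
instances this fails, and the failure is a result in its own right.

\begin{theorem}\label{ThmSusp}
For every $d \geq 3$ there is a flag complex $\sK$ with $\col(\sK) = d+1$ such
that $\susp \sK$ is $(d+1)$-collapsible. Consequently, there are complexes with
$\col(\sK * \sL) < \col(\sK) + \col(\sL)$.
\end{theorem}

The behavior of the collapsibility number under joins was left undecided by
Matou\v{s}ek and Tancer~\cite[Section~4]{MT09}. B\i y\i ko\u{g}lu and
Civan~\cite{BC22} also record its additivity as unknown.

\subsection{Motivation and background}

\heading{$d$-representable and $d$-Leray complexes.}
A complex is \emph{$d$-representable} if it is the nerve of a finite family of
convex sets in $\mathbb R^d$. Wegner~\cite{Weg75} established the implications
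$$
\text{$d$-representable} \ \Longrightarrow\ \text{$d$-collapsible}
\ \Longrightarrow\ \text{$d$-Leray}.
$$
Many Helly-type theorems hold under one of the two weaker assumptions;
see~\cite{Tan13,PP26}. The case $d=3$ is the one that concerns convex sets in
ordinary space.

\heading{Related complexity results.}
Recognizing $d$-representable complexes is NP-hard for $d \geq 2$, whereas the
$d$-Leray property can be tested in polynomial time; see~\cite{Tan10} for both
facts. The homological test is thus an efficient necessary condition for
$d$-collapsibility. Theorem~\ref{ThmMain}(ii) shows that the problem is still
hard on the complexes that pass it.

\heading{Collapsibility in Whitehead's sense.}
In Whitehead's collapses the free face may have any dimension, but it must not
be maximal. For $3$-dimensional complexes, it is NP-complete to decide whether
such collapses can reach a $1$-dimensional complex~\cite{MF08}, or a
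point~\cite{Tan16}. These results do not apply here: by
Theorem~\ref{ThmMain}(i), $3$-collapsibility is easy in dimension $3$.

\heading{Relation to Tancer's reduction.}
The general plan of our reduction is taken from~\cite{Tan10}. So are the ideas
of a variable gadget with two bases, of a connection with a single free face
that is glued along distant faces, and of a final tidy connection. We keep the
names used there where possible.

The main new ingredient is the variable gadget. In~\cite{Tan10} it is a full
simplex, and the two truth values exclude each other only when $d \geq 4$. Ours
consists of two $(d+1)$-simplices sharing a $d$-face, and the exclusion comes
from its one missing edge. We also give a different construction of the
connections, which preserves flagness.

\heading{Technical issues.}
Two auxiliary statements are used before they are proved: a normal form for
$d$-collapsings and the existence of connections. Their proofs are in
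Section~\ref{SecTech} and are independent of the reduction. A list of symbols
precedes the references. Constants in $O(\cdot)$ may depend on $d$.

\section{Complexes of dimension at most $d$}\label{SecLow}

In this section we prove Theorem~\ref{ThmMain}(i) for $k \leq d$. We begin with
three observations that are used throughout the paper.

\begin{itemize}
\item[(O1)] A complex of dimension at most $d-1$ is $d$-collapsible, since we
can collapse maximal faces one at a time.
\item[(O2)] A $(d-1)$-face lying in exactly one $d$-face is free, and its
collapse removes just these two faces. Indeed, if it lay in a $(d+1)$-face,
then it would lie in two $d$-faces.
\item[(O3)] A face is not free if it lies in two faces whose union is not a
face. In particular, it is not free if it lies in two $d$-faces one of which is
maximal.
\end{itemize}

A sequence of elementary $d$-collapses is \emph{normal} if every collapsed face
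either is a $(d-1)$-face or is maximal at the moment of its collapse. In a
normal sequence, a face of dimension at least $d-1$ can disappear only through
the collapse of a $(d-1)$-face contained in it. By Lemma~\ref{LemNormal}, every
$d$-collapsible complex has a normal $d$-collapsing.

Now let $\dim \sK \leq d$. As long as some $(d-1)$-face lies in exactly one
$d$-face, collapse it. If no $d$-face survives, then $\sK$ is $d$-collapsible by
(O1). Otherwise, every $(d-1)$-face of a surviving $d$-face lies in at least two
surviving $d$-faces. By (O3), no normal sequence starting at $\sK$ can then
remove a first one of these $d$-faces. Hence $\sK$ is not $d$-collapsible. The
procedure runs in polynomial time. \qed

\section{A complex with two incompatible collapses}\label{SecGadgets}

From now on $d \geq 3$ is fixed. We describe the two building blocks of the
reduction.

The idea of the first one is best seen for $d=3$. Take a tetrahedron
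$\set{a^+,b^+,a^-,b^-}$ and two cones over it, with nonadjacent apexes $y$ and
$z$. The link of the edge $\set{a^+,b^+}$ consists of the triangles
$\set{y,a^-,b^-}$ and $\set{a^-,b^-,z}$. We can eat through this link starting
at $y$, until $z$ becomes isolated. The same can be done for the opposite edge
$\set{a^-,b^-}$. However, each of the two processes has to begin by removing
the $4$-simplex with apex $y$, and this can happen only once.

\subsection{The variable gadget}

Let $R$ be a set of $d-3$ vertices and let $a^+,b^+,a^-,b^-,y,z$ be six further
vertices. We set
$$
Q = R \cup \set{a^+,b^+,a^-,b^-}, \qquad \sV = \TWO^{Q+y} \cup \TWO^{Q+z}.
$$
The \emph{variable gadget} $\sV$ is a flag complex of dimension $d+1$, and
$\set{y,z}$ is its only missing edge.

For a sign $\eps \in \set{+,-}$, let $\beps$ be the opposite sign. The
\emph{base} of sign $\eps$ is the $(d-2)$-face
$\beta^\eps = R \cup \set{a^\eps,b^\eps}$. It lies in exactly four
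$(d-1)$-faces, which are said to \emph{have sign} $\eps$:
\begin{center}
\begin{tabular}{ll}
the \emph{starting} face & $\theta^\eps = \beta^\eps + y$;\\
two \emph{middle} faces & $\beta^\eps + a^{\beps}$ and $\beta^\eps + b^{\beps}$;\\
the \emph{output} face & $\iota^\eps = \beta^\eps + z$.
\end{tabular}
\end{center}
No $(d-1)$-face has both signs, because $|\beta^+ \cup \beta^-| = d+1$. The
$(d-1)$-faces that contain neither base are the \emph{attaching} faces.

\begin{lemma}\label{LemVar}
Let $\eps$ be a sign.
\begin{itemize}
\item[\emph{(i)}] The faces $\theta^\eps$, $\beta^\eps + a^{\beps}$,
$\beta^\eps + b^{\beps}$ can be collapsed in this order. The resulting complex
$\sV^\eps$ has dimension $d$, and $\iota^\eps$ is a maximal face of it.
\item[\emph{(ii)}] Every $d$-face of $\sV^\eps$ contains an attaching face that
lies in no other $d$-face of $\sV^\eps$.
\item[\emph{(iii)}] Consider a normal sequence of elementary $d$-collapses
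starting at $\sV$. Suppose that no attaching face is collapsed, and that an
output face is collapsed only when it is maximal. Then all collapsed
$(d-1)$-faces have the same sign.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The only maximal face containing $\theta^\eps$ is $Q+y$. After the collapse
of $\theta^\eps$, the faces containing $\beta^\eps$ are the sets between
$\beta^\eps$ and $Q+z$. So $\beta^\eps + a^{\beps}$ is free, and after its
collapse $\beta^\eps + b^{\beps}$ is free. Thus $\sV^\eps$ consists of
$\beta^\eps$, $\iota^\eps$, and all faces of $\sV$ that do not contain
$\beta^\eps$. The assertions follow.

(ii) By this description, the $d$-faces of $\sV^\eps$ are the sets $Q+w-u$ with
$w \in \set{y,z}$ and $u \in \beta^\eps$. For such a face put
$\alpha = Q+w-u-a^{\beps}$. It misses a vertex of each base, so it is an
attaching face. The $d$-faces of $\sV$ containing $\alpha$ are
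$\alpha + a^{\beps} = Q+w-u$ and $\alpha+u$. The latter contains $\beta^\eps$,
so it is not in $\sV^\eps$.

(iii) Consider the first step that collapses a $(d-1)$-face. Just before it,
all faces of $\sV$ of dimension at least $d-1$ are present, so the output faces
are not maximal. A middle face $\mu$ lies in $\mu+y$ and in $\mu+z$, so it is
not free by (O3). Hence the collapsed face is a starting face, and by symmetry
we may assume that it is $\theta^+$. This step removes $Q+y$.

Suppose that a face of negative sign is collapsed later, and look at the
complex just before this first happens. Every $d$-face removed so far contains
$\beta^+$. Therefore the four $d$-faces
$$
\beta^- + v + w, \qquad v \in \set{a^+,b^+},\quad w \in \set{y,z},
$$
are still present. We go through the faces of negative sign.
\begin{itemize}
\item The face $\iota^-$ lies in $\iota^- + a^+$, so it is not maximal.
\item A middle face $\beta^- + v$ lies in $\beta^- + v + y$ and in
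$\beta^- + v + z$, so it is not free.
\item The face $\theta^-$ lies in $\theta^- + a^+$ and in $\theta^- + b^+$.
Their union $Q+y$ has been removed, so $\theta^-$ is not free.
\end{itemize}
None of them can be collapsed, a contradiction.
\end{proof}

\subsection{Connections}

A connection keeps several $(d-1)$-faces from being collapsed until one
designated $(d-1)$-face has been collapsed. The next proposition is a flag
version of Tancer's connecting gadget~\cite[Section~3]{Tan10}. We prove it in
Section~\ref{SubCon}.

\begin{proposition}\label{ProCon}
Let $\sY$ be a flag complex with distinct $(d-1)$-faces
$\rho, \gamma_1, \dots, \gamma_t$, where $t \geq 0$. In polynomial time one can
construct a flag complex $\sY'$ that contains $\sY$ as an induced subcomplex and
has the following properties. Call the faces of $\sY' \setminus \sY$
\emph{new}, and let $\cN$ be the set of new $d$-faces.
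\begin{itemize}
\item[\emph{(i)}] All new faces have dimension at most $d$.
\item[\emph{(ii)}] The face $\rho$ lies in exactly one member of $\cN$, each
$\gamma_i$ lies in exactly two, and the other $(d-1)$-faces of $\sY$ lie in
none. Every new $(d-1)$-face lies in at least two members of $\cN$.
\item[\emph{(iii)}] The members of $\cN$ can be listed as
$\tau_1, \dots, \tau_\ell$ so that $\rho \subset \tau_1$ and, for $i \geq 2$,
there is a new $(d-1)$-face $\rho_i$ lying in exactly two members, namely in
$\tau_i$ and in an earlier one.
\item[\emph{(iv)}] There are $O(t+1)$ new faces, and new vertices have degree
$O(1)$. The degree of a vertex of $\sY$ grows by $O(1)$ for each of the faces
$\rho, \gamma_1, \dots, \gamma_t$ containing it.
\end{itemize}
\end{proposition}

We call $\cN$ a \emph{connection} with \emph{trigger} $\rho$ and
\emph{targets} $\gamma_1, \dots, \gamma_t$, and we say that $\sY'$ arises by
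\emph{attaching} it.

Suppose that a complex $\sF$ arises from $\sY$ by attaching several connections
one after another, with all triggers and targets in $\sY$. By (i), the members
of each connection are maximal faces of $\sF$. By (ii), a $(d-1)$-face created
together with a connection lies in no $d$-face of $\sF$ outside that
connection.

\begin{lemma}\label{LemCon}
In this situation, let $\cN$ be one of the connections, let $\rho$ be its
trigger, and let $\sM$ be a subcomplex of $\sF$ containing all members of
$\cN$.
\begin{itemize}
\item[\emph{(i)}] If $\rho$ lies in no $d$-face of $\sM$ outside $\cN$, then
all members of $\cN$ can be removed by elementary $d$-collapses that remove no
other face of dimension at least $d$.
\item[\emph{(ii)}] If a $(d-1)$-face of a member of $\cN$ is free in $\sM$,
then this face is $\rho$, and it lies in no $d$-face of $\sM$ outside $\cN$.
\end{itemize}
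\end{lemma}

\begin{proof}
For (i), collapse $\rho, \rho_2, \dots, \rho_\ell$ in this order. By induction,
the $i$th of these faces lies only in the $d$-face $\tau_i$ when its turn comes,
so (O2) applies. Part (ii) follows from Proposition~\ref{ProCon}(ii) and (O3),
because the members of $\cN$ are maximal.
\end{proof}

\section{NP-completeness}\label{SecNP}

This section contains the proofs of Theorem~\ref{ThmMain}(ii) and
Corollary~\ref{CorETH}. The problem belongs to NP, since a $d$-collapsing has no
more steps than the complex has faces and each step is easy to verify. For the
hardness we reduce from 3-SAT~\cite{Coo71}.

\subsection{Sketch of the reduction}

Every variable gets a copy of $\sV$. Its attaching faces are targets of a
single \emph{tidy connection}. While that connection is intact, only one of the
two output faces can be collapsed, and this choice is the truth value of the
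variable.

Every clause gets a $d$-simplex. Collapsing an output face lets us remove a
connection, and with it the simplices of the clauses containing the
corresponding literal. A chain of further connections runs through the clauses
and ends with the tidy connection. It can be traversed only if all clause
simplices have been removed. After that, the rest of the complex collapses
easily.

\subsection{The reduction}

Let $\Phi = C^1 \wedge \dots \wedge C^n$ be a 3-CNF formula with variables
$x_1, \dots, x_m$, where $n \geq 1$ and $m \leq 3n$. By repeating literals, we
write every clause as a list of exactly $d$ literals.

For each variable $x_j$ take a copy $\sV_j$ of the variable gadget, and mark
its vertices and faces with the index $j$. For each clause $C^i$ take a
\emph{clause gadget} $\sG^i = \TWO^{\kappa^i}$, where $|\kappa^i| = d+1$. Denote
its $(d-1)$-faces by $\omega^i, \lambda^i_1, \dots, \lambda^i_d$. The face
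$\lambda^i_r$ \emph{represents} the $r$th literal of $C^i$.

Let $\sY$ be the disjoint union of all these gadgets; it is a flag complex. The
complex $\sF = \sF(\Phi)$ arises from $\sY$ by attaching the following
connections.
\begin{center}
\begin{tabular}{lll}
connection & trigger & targets\\ \hline
$\cO_j^+$, $1 \leq j \leq m$ & $\iota_j^+$ & all faces representing $x_j$\\
$\cO_j^-$, $1 \leq j \leq m$ & $\iota_j^-$ & all faces representing $\neg x_j$\\
$\cI^i$, $1 \leq i < n$ & $\omega^i$ & $\omega^{i+1}$\\
$\cI^n = \cT$ & $\omega^n$ & all attaching faces of $\sV_1, \dots, \sV_m$
\end{tabular}
\end{center}
We call $\cO_j^+$ and $\cO_j^-$ the \emph{occurrence connections} of the
literals $x_j$ and $\neg x_j$, and $\cT$ the \emph{tidy connection}. By
Proposition~\ref{ProCon}(ii), the $(d-1)$-faces of $\sY$ lie in the following
$d$-faces of $\sF$ and in no others.
\begin{center}
\begin{tabular}{ll}
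$(d-1)$-face & $d$-faces containing it\\ \hline
starting or middle face of $\sV_j$ & faces of $\sV_j$\\
attaching face of $\sV_j$ & faces of $\sV_j$, two members of $\cT$\\
$\iota_j^\eps$ & faces of $\sV_j$, one member of $\cO_j^\eps$\\
$\lambda^i_r$ & $\kappa^i$, two members of its occurrence connection\\
$\omega^i$ & $\kappa^i$, one member of $\cI^i$, two of $\cI^{i-1}$ if $i \geq 2$
\end{tabular}
\end{center}

The complex $\sF$ is flag, it has dimension $d+1$, and it can be built in
polynomial time. Each $(d-1)$-face of $\sY$ is the trigger of at most one
connection and a target of at most one. So Proposition~\ref{ProCon}(iv) shows
that $\sF$ has $O(n)$ faces and that its degrees are $O(1)$.

\heading{Collapsibility for satisfiable formulae.}
We encode a truth assignment by a vector $e = (\eps_1, \dots, \eps_m)$ of signs,
with $+$ standing for true. For any $e$, satisfying or not, we can do the
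following for each $j$. First we turn $\sV_j$ into $\sV_j^{\eps_j}$ by the three
collapses of Lemma~\ref{LemVar}(i). They are valid in the whole complex, because
starting and middle faces lie in no face outside $\sV_j$. Now $\iota_j^{\eps_j}$
lies in no $d$-face outside $\cO_j^{\eps_j}$, and we remove this connection by
Lemma~\ref{LemCon}(i).

Let $\sF_e$ be the resulting complex. It has dimension $d$, and it contains all
the faces $\kappa^i$ and all members of the other connections. The next lemma
is slightly more general than we need here; Section~\ref{SecSusp} uses its full
strength.

\begin{lemma}\label{LemFinish}
Let $\sM$ be obtained from $\sF_e$ by deleting all members of some of the
remaining occurrence connections, possibly of none. Suppose that every clause
contains a literal whose occurrence connection has no member in $\sM$. Then
$\sM$ is $d$-collapsible.
\end{lemma}

\begin{proof}
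We remove the $d$-faces in four rounds. Each step will remove a single
$d$-face, as in (O2).
\begin{enumerate}
\item For each $i$, the assumption gives a face $\lambda^i_r$ that lies in no
$d$-face other than $\kappa^i$. We collapse it.
\item We remove $\cI^1, \dots, \cI^n = \cT$ in this order by
Lemma~\ref{LemCon}(i). This is possible because $\kappa^i$ and $\cI^{i-1}$ (if
$i \geq 2$) are gone when we reach $\cI^i$.
\item The attaching faces of $\sV_j$ now lie in no $d$-face outside
$\sV_j^{\eps_j}$. By Lemma~\ref{LemVar}(ii), we can remove all $d$-faces of
$\sV_j^{\eps_j}$ by collapsing attaching faces.
\item The only $d$-faces left are members of occurrence connections
$\cO_j^{\beps_j}$. We remove these connections by Lemma~\ref{LemCon}(i).
\end{enumerate}
What remains has dimension at most $d-1$, and (O1) finishes the proof.
\end{proof}

If $e$ satisfies $\Phi$, then the lemma applies to $\sM = \sF_e$. Hence $\sF$ is
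$d$-collapsible.

\heading{Non-collapsibility for unsatisfiable formulae.}
We assume that $\sF$ is $d$-collapsible and find a satisfying assignment. Fix a
normal $d$-collapsing of $\sF$. A connection is \emph{activated} in the step in
which it loses its first member. By normality, this step collapses a
$(d-1)$-face of that member. So Lemma~\ref{LemCon}(ii) gives two rules.
\begin{itemize}
\item[(R1)] A connection is activated in the step that collapses its trigger.
Just before this step, the trigger lies in no $d$-face outside the connection.
\item[(R2)] A target of a connection can be collapsed only after the connection
has been activated.
\end{itemize}
A step is \emph{early} if it strictly precedes the activation of $\cT$.

\begin{claim}\label{ClaClause}
Every clause contains a literal whose occurrence connection is activated early.
\end{claim}

\begin{proof}
By (R1), the face $\kappa^i$ is removed before $\cI^i$ is activated. For
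$i \geq 2$, so are the two members of $\cI^{i-1}$ containing $\omega^i$. Thus
$\cI^1, \dots, \cI^n = \cT$ are activated in this order, and every $\kappa^i$ is
removed early.

The step that removes $\kappa^i$ collapses one of its $(d-1)$-faces. This face
is not $\omega^i$, which is collapsed only later, when $\cI^i$ is activated. So
it is some $\lambda^i_r$. By (R2), the occurrence connection of the literal
represented by $\lambda^i_r$ was activated before this step.
\end{proof}

\begin{claim}\label{ClaVar}
For each $j$, at most one of $\cO_j^+$ and $\cO_j^-$ is activated early.
\end{claim}

\begin{proof}
We restrict the early steps to $\sV_j$, which is an induced subcomplex of $\sF$.
Consider a step $\sM \rightarrow \sM_\sigma$, and let $\tau$ be the maximal face
of $\sM$ containing $\sigma$. If $\sigma \notin \sV_j$, the step does not change
$\sM \cap \sV_j$. If $\sigma \in \sV_j$, then $\sigma$ is free in
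$\sM \cap \sV_j$, its maximal face there being the set of vertices of $\tau$
that belong to $\sV_j$. Moreover,
$\sM_\sigma \cap \sV_j = (\sM \cap \sV_j)_\sigma$, and if $\sigma$ is maximal in
$\sM$, then it is maximal in $\sM \cap \sV_j$. The early steps therefore induce
a normal sequence of elementary $d$-collapses starting at $\sV_j$.

By (R2) applied to $\cT$, this sequence collapses no attaching face. By (R1)
applied to $\cO_j^\eps$, it collapses $\iota_j^\eps$ only when that face is
maximal in $\sM \cap \sV_j$. By Lemma~\ref{LemVar}(iii), it does not collapse
both $\iota_j^+$ and $\iota_j^-$. The claim follows from (R1).
\end{proof}

Let $x_j$ be true if $\cO_j^+$ is activated early, and false otherwise. By
Claim~\ref{ClaVar}, every literal whose occurrence connection is activated early
is true. By Claim~\ref{ClaClause}, the assignment satisfies $\Phi$.

\subsection{Further properties of the instances}

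We have shown that $\sF$ is $d$-collapsible exactly when $\Phi$ is satisfiable.
The two remaining properties promised in Theorem~\ref{ThmMain}(ii) hold for
every $\Phi$.

\begin{lemma}\label{LemPlusOne}
Every subcomplex of $\sF$ is $(d+1)$-collapsible.
\end{lemma}

\begin{proof}
The $(d+1)$-faces of $\sF$ are the sets $Q_j + w$ with $w \in \set{y_j,z_j}$.
For each of them that is present, collapse the $d$-face $Q_j + w - a_j^+$, which
lies in no other $(d+1)$-face. The rest has dimension at most $d$, so (O1)
applies with $d+1$ in place of $d$.
\end{proof}

The reason for the next lemma is that, for homology, a variable gadget releases
both of its output faces at once.

\begin{lemma}\label{LemLeray}
The complex $\sF$ is $d$-Leray. This holds with coefficients in any abelian
group.
\end{lemma}

\begin{proof}
Let $X$ be a set of vertices and let $c$ be a $d$-cycle of $\sF[X]$. We regard
$c$ as a cycle of $\sF$ and let $c_j$ be its part supported on $\sV_j$.

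If $c$ vanishes on the first member $\tau_1$ of a connection, then it vanishes
on the whole connection. Indeed, the equation $\partial c = 0$ at the face
$\rho_i$ of Proposition~\ref{ProCon}(iii) says that $c(\tau_i)$ equals, up to
sign, the coefficient of an earlier member.

The starting and middle faces of $\sV_j$ lie in no $d$-face outside $\sV_j$, so
$\partial c_j$ vanishes on them. The only other $(d-1)$-face of $\sV_j$
containing $\beta_j^\eps$ is $\iota_j^\eps$. So the identity
$\partial\partial c_j = 0$ at $\beta_j^\eps$ shows that $\partial c_j$ vanishes
on $\iota_j^\eps$ as well, for both signs $\eps$. The equation $\partial c = 0$
at $\iota_j^\eps$ now shows that $c$ vanishes on the first member of
$\cO_j^\eps$. Hence $c$ vanishes on all occurrence connections.

Next, the equation at $\lambda^i_1$ gives $c(\kappa^i)=0$. The equations at
$\omega^1, \dots, \omega^n$ then show in turn that $c$ vanishes on
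$\cI^1, \dots, \cI^n$. Thus $c$ is a cycle of the disjoint union of the
complexes $\sV_j[X]$. The same is true of every cycle of dimension greater than
$d$, since all faces of such dimension belong to variable gadgets. Each
$\sV_j[X]$ is a cone if $X$ meets $Q_j$, and has no edges otherwise. So all
these cycles are boundaries in $\sF[X]$.
\end{proof}

This completes the proof of Theorem~\ref{ThmMain}(ii). \qed

\begin{proof}[Proof of Corollary~\ref{CorETH}]
A complex with $N$ faces has at most $2^N$ subcomplexes, so we can find all
those reachable by elementary $d$-collapses in time $2^{O(N)}$. By a theorem of
Impagliazzo, Paturi and Zane~\cite{IPZ01}, the Exponential Time Hypothesis
implies that 3-SAT with $n$ clauses cannot be solved in time $2^{o(n)}$. The
lower bound follows because $\sF(\Phi)$ has $O(n)$ faces.
\end{proof}

\section{Technical properties of $d$-collapsing}\label{SecTech}

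We now supply the two postponed proofs.

\subsection{Normal collapsings}

The following lemma is a weak form of~\cite[Lemma~5.2]{Tan10}.

\begin{lemma}\label{LemNormal}
Every $d$-collapsible complex has a normal $d$-collapsing.
\end{lemma}

\begin{proof}
Let $\sK \rightarrow \sK_\sigma$ be an elementary $d$-collapse, and let $\tau$
be the maximal face containing $\sigma$. We show by induction on
$|\tau \setminus \sigma|$ that this step can be replaced by a normal sequence.
There is nothing to do if $|\sigma| = d$ or $\sigma = \tau$. Otherwise choose
$v \in \tau \setminus \sigma$. The face $\sigma+v$ is free and has at most $d$
vertices. In $\sK_{\sigma+v}$ the face $\sigma$ is free, with maximal face
$\tau-v$, and $(\sK_{\sigma+v})_\sigma = \sK_\sigma$. The induction hypothesis
applies to both of these steps.
\end{proof}

\subsection{The construction of a connection}\label{SubCon}

Here we prove Proposition~\ref{ProCon}. We take a long triangulated $d$-ball
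with $2^d$ boundary facets and glue one of them to $\rho$. Interior
$(d-1)$-faces of the ball, far from each other, are glued to the targets and to
the other boundary facets.

\heading{The boundary sphere.}
Let $\sP$ be the boundary complex of the $d$-dimensional crosspolytope. Its
vertices form $d$ numbered pairs, and we write $u<v$ if the pair of $u$ has a
smaller number than the pair of $v$. The faces of $\sP$ are the chains of this
partial order. So $\sP$ is a flag $(d-1)$-sphere with $2^d$ facets.

Identify one facet of $\sP$ with $\rho$, let the other $d$ vertices be new, and
put $\sY_1 = \sY \cup \sP$. Both $\sY$ and $\sP$ are induced subcomplexes of
$\sY_1$. Every clique of $\sY_1$ lies in one of them, so $\sY_1$ is flag. Put
$s = t+2^d-1$ and let $\gamma_{t+1}, \dots, \gamma_s$ be the facets of $\sP$
other than $\rho$. The faces $\rho, \gamma_1, \dots, \gamma_s$ are distinct.

\heading{The ball $\sD$.}
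Let $h = 4s$. For $0 \leq i \leq h$, \emph{level} $i$ is the copy
$\sP \times \set{i}$ of $\sP$. For $1 \leq i \leq h$, \emph{layer} $i$ is the
complex on the vertices of levels $i-1$ and $i$ whose faces are the chains of
the product order; that is, $(u,p) \leq (v,q)$ if $u \leq v$ and $p \leq q$.
This is the standard triangulation of the cylinder $S^{d-1} \times [i-1,i]$, and
its two ends are the two levels. Layer $h+1$ is the cone over level $h$, and its
apex forms level $h+1$.

The union $\sD$ of all layers is a triangulated $d$-ball whose boundary is level
$0$. Hence a $(d-1)$-face of $\sD$ lies in one $d$-face if it belongs to level
$0$, and in two $d$-faces otherwise. Edges join only equal or consecutive
levels, so all degrees are at most $6d$. For the same reason every clique lies
in a single layer. The layers are flag, so $\sD$ is flag.

\heading{Gluing.}
Let $W_0$ be the vertex set of level $0$, and let $W_k = \rho \times \set{4k}$
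for $1 \leq k \leq s$. These sets are at mutual distance at least $4$ in the
$1$-skeleton of $\sD$. The vertices of $\sD$ that belong to none of them are
called \emph{private}. A face of $\sD$ without a private vertex is contained in
a single $W_k$.

Define a map $f$ on the vertices of $\sD$ as follows. It sends
$(v,0) \in W_0$ to $v$. For $k \geq 1$ it maps $W_k$ bijectively onto
$\gamma_k$. It fixes the private vertices, which we regard as distinct from
those of $\sY_1$. We set
$$
\sY' = \sY_1 \cup \set{f(\eta) : \eta \in \sD}.
$$
For each $k$, the map $f$ takes $\sD[W_k]$ isomorphically onto an induced
subcomplex of $\sY_1$, namely onto $\sP$ or $\TWO^{\gamma_k}$. So every face of
$\sY'$ without a private vertex belongs to $\sY_1$. In particular, $\sY_1$ and
$\sY$ are induced in $\sY'$.

For a private vertex $w$, let $U(w)$ consist of $w$ and its neighbors in $\sD$.

\begin{claim}\label{ClaLocal}
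The map $f$ takes $U(w)$ bijectively onto the set consisting of $w$ and its
neighbors in $\sY'$. Two vertices of $U(w)$ are adjacent in $\sD$ if and only if
their images are adjacent in $\sY'$.
\end{claim}

\begin{proof}
Let $u \in U(w)$ be private, possibly $u=w$. Any two vertices of
$U(w) \cup U(u)$ are at distance at most $3$. So this set meets at most one
$W_k$, and $f$ is injective on it. Since $w$ is its own only preimage, the first
assertion follows. Injectivity also shows that adjacent vertices of $U(w)$ have
adjacent images.

Conversely, let $u,u' \in U(w)$ have adjacent images. If neither is private,
then both lie in the same $W_k$. They are then adjacent, because $\sD[W_k]$ is
mapped isomorphically onto an induced subcomplex of $\sY'$. If, say, $u$ is
private, then $f(u') = f(u'')$ for a neighbor $u''$ of $u$. Both $u'$ and $u''$
belong to $U(w) \cup U(u)$, so $u'=u''$.
\end{proof}

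\begin{proof}[Proof of Proposition~\ref{ProCon}]
A clique of $\sY'$ without a private vertex is a clique of $\sY_1$. A clique
with a private vertex is the image of a clique of $\sD$, by
Claim~\ref{ClaLocal}. In both cases it is a face, so $\sY'$ is flag. Part (i) is
clear from the construction.

Claim~\ref{ClaLocal} has two more consequences: $f$ is injective on every face
of $\sD$, and a face of $\sY'$ with a private vertex is the image of exactly one
face of $\sD$. Every $d$-face of $\sD$ has a private vertex, so $f$ gives a
bijection between the $d$-faces of $\sD$ and $\cN$.

(ii) To count the members of $\cN$ containing a $(d-1)$-face $\eta$, we add up,
over all faces of $\sD$ with image $\eta$, the number of $d$-faces of $\sD$
containing them. The result is as follows.
\begin{center}
\begin{tabular}{llc}
$\eta$ & preimages & members of $\cN$\\ \hline
$\rho$ & $\rho \times \set{0}$ & 1\\
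$\gamma_k$ with $k \leq t$ & $W_k$ & 2\\
$\gamma_k$ with $k > t$ & $\gamma_k \times \set{0}$ and $W_k$ & 3\\
any other face of $\sY$ & none & 0\\
a face with a private vertex & one interior face & 2
\end{tabular}
\end{center}
The new $(d-1)$-faces are those in the third and fifth rows.

(iii) Join two $d$-faces of $\sD$ if they share a $(d-1)$-face with a private
vertex. We check that the resulting graph is connected. Each layer is a
connected $d$-manifold with boundary, so its $d$-faces are connected through its
interior $(d-1)$-faces. Such a face meets two levels, and hence has a private
vertex. Two consecutive layers share $2^d$ faces of dimension $d-1$, and at most
one of these has no private vertex. So the graph is connected.

List the $d$-faces of $\sD$ starting with the one containing
$\rho \times \set{0}$, so that every later one is joined to an earlier one. The
images of these $d$-faces and of the shared $(d-1)$-faces are the required
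$\tau_i$ and $\rho_i$.

(iv) The ball $\sD$ has $O(s) = O(t+1)$ faces. Private vertices keep their
degrees. A vertex of $\sY_1$ gains at most $6d$ neighbors for each of its
preimages under $f$. It has at most $2^d$ preimages if it belongs to $\sP$, and
one more for each of $\gamma_1, \dots, \gamma_t$ containing it. Finally, the
edges of $\sP$ add fewer than $2d$ to the degree of a vertex of $\sP$.
\end{proof}

\section{The collapsibility of suspensions}\label{SecSusp}

In this section we prove Theorem~\ref{ThmSusp}. Suspension increases by exactly
one both the least $d$ for which a complex is
$d$-representable~\cite[Lemma~6.1]{Tan10} and the least $d$ for which it is
$d$-Leray~\cite[Lemma~4.1]{MT09}. Collapsibility behaves differently. The two
halves of $\susp \sF$ can use opposite truth assignments and then share their
progress.

\begin{proposition}\label{ProSusp}
For every 3-CNF formula $\Phi$, the complex $\susp \sF(\Phi)$ is
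$(d+1)$-collapsible.
\end{proposition}

\begin{proof}
Let $p$ and $q$ be the two suspension vertices. For subcomplexes
$\sA, \sB \subseteq \sM \subseteq \sF$ put
$$
\sS(\sM;\sA,\sB) = \sM \cup \set{\sigma+p : \sigma \in \sA} \cup
\set{\sigma+q : \sigma \in \sB},
$$
so that $\susp \sF = \sS(\sF;\sF,\sF)$. We use two kinds of elementary
$(d+1)$-collapses, together with their mirror images in which $\sA$ and $\sB$
exchange roles.
\begin{itemize}
\item[(a)] If $\sA \rightarrow \sA_\sigma$ is an elementary $d$-collapse, then
$\sigma+p$ is free in $\sS(\sM;\sA,\sB)$. Its collapse gives
$\sS(\sM;\sA_\sigma,\sB)$.
\item[(b)] Let $\tau$ be a maximal face of $\sM$ of dimension $d$ with
$\tau \notin \sA$ and $\tau \in \sB$. Then $\tau+q$ is the only face properly
containing $\tau$. The collapse of $\tau$ gives
$\sS(\sM \setminus \set{\tau};\sA,\sB \setminus \set{\tau})$.
\end{itemize}

Using (a), we first reach $\sS(\sF;\sA,\sB)$ with $\sA = \sF_{(+,\dots,+)}$ and
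$\sB = \sF_{(-,\dots,-)}$. The members of each $\cO_j^+$ now belong to $\sB$ but
not to $\sA$. The members of each $\cO_j^-$ belong to $\sA$ but not to $\sB$.
All of them are maximal in $\sF$, so we can collapse them all using (b).

We arrive at a complex $\sS(\sM;\sA',\sB')$ in which neither $\sA'$ nor $\sB'$
contains a member of an occurrence connection. By Lemma~\ref{LemFinish}, both
$\sA'$ and $\sB'$ are $d$-collapsible. Using (a) again, we reach
$\sS(\sM;\emptyset,\emptyset) = \sM$, which is $(d+1)$-collapsible by
Lemma~\ref{LemPlusOne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSusp}]
Let $\sK = \sF(\Phi)$ for an unsatisfiable formula $\Phi$. It is not
$d$-collapsible, so $\col(\sK) = d+1$ by Lemma~\ref{LemPlusOne}. If $\sL$
consists of two isolated vertices, then $\col(\sL) = 1$, and
Proposition~\ref{ProSusp} gives
$$
\col(\sK * \sL) \leq d+1 < d+2 = \col(\sK) + \col(\sL). \qedhere
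$$
\end{proof}

\section*{List of symbols}

\begin{tabular}{ll}
$\sK_\sigma$ & the faces of $\sK$ not containing $\sigma$\\
$\col(\sK)$ & the collapsibility number\\
$\sV$, $\sV^\eps$ & the variable gadget, before and after choosing the sign $\eps$\\
$\beta^\eps$, $\theta^\eps$, $\iota^\eps$ & a base, a starting face, an output face\\
$\sG^i$, $\kappa^i$ & a clause gadget and its $d$-face\\
$\lambda^i_r$, $\omega^i$ & the $(d-1)$-faces of a clause gadget\\
$\cO_j^\eps$, $\cI^i$, $\cT$ & occurrence connections, the chain, the tidy connection\\
$\sF$, $\sF_e$ & the complex of the reduction, before and after choosing $e$
\end{tabular}

\end{document}
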